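# The integer shift in the Thom–Sebastiani theorem for fibre integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlet proved that the singular terms of the fibre integrals of $f(x)+g(y)$ are those predicted by $f$ and $g$, up to an unspecified integer shift. For germs in $n$ and $m$ variables, we bound the shift by an invariant of either function alone. It is at most $\min(n,m)-1$, and it is zero if one of the two functions lies in its Jacobian ideal. We show that a shift is necessary already for two plane curves, and that it must grow linearly with $\min(n,m)$. For the poles of $|f+g|^{2s}$ we prove a converse inclusion with the optimal shift $\max(\min(n,m)-2,0)$. As a consequence, the optimal shift from roots of the Bernstein–Sato polynomial to poles of $|f|^{2s}$ in $n\ge2$ variables is exactly $n-2$.

## 1. Introduction

### 1.1. Notation

Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ and $g:(\mathbb C^m,0)\to(\mathbb C,0)$ be nonconstant holomorphic germs with a critical point at $0$, not necessarily isolated. Put $(f\oplus g)(x,y)=f(x)+g(y)$. Representatives are chosen with no critical point outside the zero fibre.

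The fibre integral $J_\varphi(t)$ of a test function $\varphi$ is the density of $f_*(\varphi\,dV)$. By [B1] it has an expansion in terms
$$t^{a-1}\bar t^{\,b-1}(\log|t|^2)^j,\qquad a,b\in\mathbb Q_{>0},\quad a-b\in\mathbb Z,$$
where $t^a\bar t^{\,b}=|t|^{2b}t^{a-b}$. The singular part of this expansion is equivalent to the expansion of its Fourier transform (see §2):
$$\int e^{\bar f/\bar u-f/u}\varphi\,dV\ \sim\ \mathcal E_f(\varphi)=\sum_{a,b}T^f_{a,b}(\varphi)\,u^a\bar u^b\qquad(u\to0).$$
Here $T^f_{a,b}$ is a polynomial in $\ell=\log|u|^2$ whose coefficients are distributions. Unless stated otherwise, we consider their germs at $0$.

Let $j_f(a,b)=\deg_\ell T^f_{a,b}$, with $\deg 0=-\infty$. For $a\notin\mathbb Z$, this is the highest power of the logarithm that accompanies $t^{a-1}\bar t^{\,b-1}$ for test functions with arbitrarily small support. For $a\in\mathbb Z$ it is that power minus one, smooth terms being ignored. Put
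$$\mathcal S_f=\{(a,b):T^f_{a,b}\ne0\},\qquad \mathcal P_f=\{a:(a,a)\in\mathcal S_f\}.$$
By Mellin transformation, $-\mathcal P_f$ is the set of poles of the germ of $|f|^{2s}/\Gamma(s+1)$, and the pole $-a$ has order $j_f(a,a)+1$. Finally, put
$$(j_f*j_g)(a,b)=\max_{a',b'}\{j_f(a-a',b-b')+j_g(a',b')\}.$$

### 1.2. Previous results

In this notation Barlet's theorem and its corollary [B2] give, for some integer $\kappa\ge0$ and all $a,b$,
$$j_{f\oplus g}(a,b)\ \le\ (j_f*j_g)(a,b)\ \le\ j_{f\oplus g}(a+\kappa,b+\kappa).\tag{1.1}$$
His $\kappa$ comes from a noetherian argument and depends on both functions. It is zero if both lie in their Jacobian ideals. He expects a shift to be needed in general, but gives neither a bound nor an example. Sabbah [Sab] used the Fourier transform to show that no shift is needed at the vertices of the Newton polygon of the expansion.

The related problem of comparing poles with roots of the Bernstein–Sato polynomial $b_f$ was studied by Loeser [Lo], who determined the poles for isolated plane curve singularities and isolated quasi-homogeneous singularities. Davis, Lőrincz and Yang [DLY] produced poles from the Hodge filtration. Using an example of Saito [S2] in three variables, they also showed that a root need not be a pole.

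Lőrincz and Yang [LY, §1.3] proved that, in each class modulo $\mathbb Z$, the maximal pole order is attained at the smallest root of $b_f$. With Saito's bound on the roots [S1], this gives a shift of at most $n-1$ from roots to poles, and $\kappa\le n+m-1$ in (1.1).

When one function is Euler-homogeneous, Thom–Sebastiani formulas are known for reduced $b$-functions [S1] and for certain multiplicities that bound pole orders from above [LY].

### 1.3. New results

Let $\mathcal O$ and $\mathcal D$ be the rings of germs of holomorphic functions and differential operators on $(\mathbb C^n,0)$. Put $\theta=u\partial_u$. Define $k_f$ as the least integer $k\ge0$ such that
$$u^k\theta^i e^{-f/u}\in\mathcal D[u]\,e^{-f/u}\quad\text{for all } i\ge0.$$
Let $\tilde\alpha_f$ be the minimal exponent, so that $-\tilde\alpha_f$ is the largest root of $\tilde b_f(s)=b_f(s)/(s+1)$.

**Theorem A.** Put $k=\min(k_f,k_g)$.

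1. We have $k_f\le\lfloor n-2\tilde\alpha_f\rfloor\le n-1$. If $f\in(\partial_1f,\dots,\partial_nf)$, then $k_f=0$.
2. For all $a,b,a',b'$ there is a differential operator $R$ in $x,\bar x,y,\bar y$ such that
$$T^f_{a,b}\boxtimes T^g_{a',b'}=R\,T^{f\oplus g}_{a+a'+k,\;b+b'+k}.$$
In particular, (1.1) holds with $\kappa=k\le\min(n,m)-1$.
3. If logarithms are disregarded, it suffices to shift one exponent: $\mathcal S_f+\mathcal S_g+(k,0)\subset\mathcal S_{f\oplus g}$.
4. For $\lambda$ outside a proper real-analytic subset of $\mathbb C^*$, we have $j_{f\oplus\lambda g}=j_f*j_g$.

**Theorem B.** For every $r\ge1$ there are a polynomial $F$ in $2r$ variables with an isolated critical point, and a number $a\in\mathcal P_F$, such that $k_F=r$ and
$$(2a+i,\,2a+j)\notin\mathcal S_{F\oplus F}\quad\text{for all integers } i,j\ge0\text{ with } i+j<r.$$

For instance, for an explicit real $\lambda$, the number $-5/14$ is a pole for $f=x^6+y^7+x^2y^5+\lambda x^4y^3$, but $-5/7$ is not a pole for $f\oplus f$.

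Theorem B shows that A(3) is optimal for every value of $k$. Let $\kappa(n,m)$ be the least shift for which (1.1) holds for all germs in $n$ and $m$ variables, and put $\nu=\min(n,m)$. Unused variables do not change $j_f$, so Theorems A and B give
$$\Big\lfloor\frac{\nu+2}{4}\Big\rfloor\ \le\ \kappa(n,m)\ \le\ \nu-1.$$
This determines $\kappa(n,m)$ for $\nu\le2$, and its order of growth in general. I do not determine its exact value for $\nu\ge3$.

Theorem A gives $\mathcal P_f+\mathcal P_g+k\subset\mathcal P_{f\oplus g}$. In the opposite direction, (1.1) does not imply that a pole for $f\oplus g$ is a sum of poles, because terms with $a\ne b$ also contribute. Here we obtain the exact constant.

**Theorem C.** We have
$$\mathcal P_{f\oplus g}+\max(\nu-2,0)\subset\mathcal P_f+\mathcal P_g.$$
For every $(n,m)$, no smaller nonnegative integer works for all $f$ and $g$.

**Corollary D.** If $b_f(s_0)=0$, then $s_0-\max(n-2,0)$ is a pole of $|f|^{2s}$. For every $n\ge3$ there are a polynomial $f$ in $n$ variables and a root $s_0$ of $b_f$ such that none of $s_0,s_0-1,\dots,s_0-(n-3)$ is a pole.

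## 2. Oscillatory integrals

The Fourier approach of this section is that of [Sab].

By [B1], $J_\varphi$ is a smooth function plus a finite sum of terms $\rho(t)|t|^{2\alpha}(\log|t|^2)^j$. Here $\rho$ is smooth with compact support, $j\le n$, and $\alpha>-1$ lies in a fixed finite set of rationals. The singular coefficients are distributions in $\varphi$.

Let $\chi$ be a cutoff function equal to $1$ near $0$. For $a>0$, $b\ge0$ and $a-b\in\mathbb Z$ one has the classical formula ([GS, Appendix B]; see also the appendix of [Sab])
$$\int e^{\bar t/\bar u-t/u}\,t^{a-1}\bar t^{\,b-1}\chi\,dV=\pi\frac{\Gamma(a)}{\Gamma(1-b)}u^a\bar u^b+O(|u|^\infty).\tag{2.1}$$
Logarithms are inserted by differentiating along $(a,b)\mapsto(a+\varepsilon,b+\varepsilon)$. For $a,b>0$, the gamma factor is nonzero if $a\notin\mathbb Z$ and has a simple zero otherwise. This gives the expansion $\mathcal E_f$ and the dictionary of §1.1. Its exponents are positive and have bounded denominators.

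Put $\bar\theta=\bar u\partial_{\bar u}$ and $f_i=\partial_if$. Then
$$\partial_i\mathcal E_f=-u^{-1}f_i\,\mathcal E_f,\qquad\theta\mathcal E_f=u^{-1}f\,\mathcal E_f.\tag{2.2}$$
The first identity is integration by parts. The second follows from $J_{f\varphi}=tJ_\varphi$ and (2.1). On the coefficient of $u^a\bar u^b$, the operator $\theta$ acts as $a+\partial_\ell$.

Complex conjugation followed by $u\mapsto-u$ fixes $\mathcal E_f$. Hence
$$T^f_{b,a}=(-1)^{a-b}\,\overline{T^f_{a,b}}.\tag{2.3}$$
Sums of product test functions are dense, so Fubini's theorem gives
$$\mathcal E_{f\oplus g}=\mathcal E_f\boxtimes\mathcal E_g.\tag{2.4}$$

For $f=x^d$ in one variable, $J_\varphi(t)=\sum_{x^d=t}\varphi(x)\,d^{-2}|x|^{2-2d}$. If $\sum\varphi_{i,j}x^i\bar x^j$ is the Taylor series of $\varphi$, then (2.1) gives
$$\mathcal E_{x^d}(\varphi)=\frac\pi d\sum_{\substack{p,q\ge1\\ p\equiv q\ (d)}}\varphi_{p-1,q-1}\frac{\Gamma(p/d)}{\Gamma(1-q/d)}\,u^{p/d}\bar u^{q/d}.\tag{2.5}$$
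No integer exponent occurs in (2.5).

**Lemma 2.1.** Both $T^f_{a-1,b}$ and $T^f_{a,b-1}$ are images of $T^f_{a,b}$ under differential operators in $x,\bar x$. In particular, $j_f$ does not decrease when either argument increases by $1$.

*Proof.* By (2.2),
$$\partial_iT_{a-1,b}=-f_iT_{a,b},\qquad fT_{a,b}=(a-1+\partial_\ell)T_{a-1,b}.$$
Since exponents are positive, $f^NT_{a-1,b}=0$ for $N\ge a$. Choose a multi-index $\mu$ such that $v=\partial^\mu(f^N)$ is a unit. As operators, $\partial^\mu\circ f^N=v+\sum_iR_i\partial_i$ with $R_i\in\mathcal D$. Applying this to $T_{a-1,b}$ gives
$$T_{a-1,b}=v^{-1}\sum_iR_if_i\,T_{a,b}.$$
The other assertion follows from (2.3). ∎

## 3. Proof of Theorem A

### 3.1. Results used from the theory of $\mathcal D$-modules

Put $E=e^{-f/u}$ and
$$\mathcal B=\mathcal O[u,u^{-1}]E,\qquad F_p\mathcal B=u^{-p}\mathcal O[u]E,$$
$$\mathcal L=\mathcal D[u]E,\qquad\widetilde{\mathcal L}=\sum_{i\ge0}\mathcal D[u]\theta^iE.$$
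The module $\mathcal B$ is Saito's microlocalised graph module, with $E=\delta(t-f)$, $\partial_t=u^{-1}$, $t=u\theta$ and $s=-\theta$. We use the following known facts.

**(V1)** ([S1]; [JKSY, §1.1].) The module $\mathcal B$ has an exhaustive decreasing filtration $V^a$, discretely indexed by rationals.

- Each $V^a$ is a finitely generated module over the ring generated by $\mathcal D$, $u$ and $\theta$, and $uV^a=V^{a+1}$.
- The operator $\theta-a$ is nilpotent on $M_a=V^a/V^{>a}$. This module is holonomic, and $F$ induces a good filtration on it.
- We have $E\in V^{\tilde\alpha_f}$ and $0<\tilde\alpha_f\le n/2$.
- The polynomial $\tilde b_f$ is the monic polynomial of least degree with $\tilde b_f(-\theta)E\in u\widetilde{\mathcal L}$.

**(V2)** ([K].) The module $\mathcal D[\theta]E\cong\mathcal D[s]f^s$ is finitely generated over $\mathcal D$.

**(V3)** ([JKSY, (2.1.4)–(2.1.9)], reindexed.) The graded $\mathcal O[\xi_1,\dots,\xi_n]$-module $\operatorname{gr}^FM_a$ has a graded free resolution in which all generators have degree at most $n-\tilde\alpha_f-a$. This comes from the self-duality of vanishing cycles.

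### 3.2. Proof of A(1)

The argument adapts the bound for the Briançon–Skoda exponent in [JKSY].

Since $\theta^iE\in u^{-i}\mathcal L$, (V2) gives $\widetilde{\mathcal L}\subset u^{-c}\mathcal L$ for some $c$. By (V1), $V^0\subset u^{-c'}\widetilde{\mathcal L}$ for some $c'$. Hence there is $N_0$ such that
$$V^{N_0+i}\subset u^i\mathcal L\qquad(i\ge0).\tag{3.1}$$

Suppose $a>n-1-\tilde\alpha_f$. By (V3), $M_a=\mathcal D\cdot F_0M_a$. As $F_0\mathcal B\subset\mathcal L$, we get $V^a\subset\mathcal L+V^{>a}$. Iterating finitely many times and using (3.1), we get $V^a\subset\mathcal L$.

For $k=\lfloor n-2\tilde\alpha_f\rfloor$ we have $\tilde\alpha_f+k>n-1-\tilde\alpha_f$. Therefore $u^k\widetilde{\mathcal L}\subset V^{\tilde\alpha_f+k}\subset\mathcal L$, which is the required bound.

If $\xi f=f$ for a holomorphic vector field $\xi$, then $\theta^iE=(-\xi)^iE$, so $k_f=0$. ∎

### 3.3. Proof of A(2) and A(3)

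We may assume $k=k_f$. As in [B2], we isolate a term by polynomials in the Euler operators. The key point is that this is needed in only one factor.

Choose a polynomial $p(X)$ that is congruent to $1$ modulo $(X-a)^{n+1}$, and to $0$ modulo $(X-\alpha)^{n+1}$ for every other exponent $\alpha\le a+a'$ of $\mathcal E_f$. Choose $q$ in the same way for $b$ and the bound $b+b'$.

By definition of $k_f$, there is $P=\sum_{i\ge0}P_iu^i\in\mathcal D[u]$ with $u^kp(\theta)E=PE$. By (2.2), the map $wE\mapsto w\mathcal E_f$, for $w\in\mathcal O[u,u^{-1}]$, commutes with $\mathcal D$, $u$ and $\theta$. Hence
$$u^kp(\theta)\mathcal E_f=P\mathcal E_f.$$
By conjugation, there is $Q=\sum_{j\ge0}Q_j\bar u^j\in\overline{\mathcal D}[\bar u]$ with $\bar u^kq(\bar\theta)\mathcal E_f=Q\mathcal E_f$.

Holomorphic and antiholomorphic operators commute, and $P,Q$ contain no derivatives in $u,\bar u$. So (2.4) gives
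$$PQ\,\mathcal E_{f\oplus g}=\big(u^k\bar u^k\,p(\theta)q(\bar\theta)\mathcal E_f\big)\boxtimes\mathcal E_g.$$
Comparing coefficients of $u^{a+a'+k}\bar u^{b+b'+k}$, we find
$$\sum_{i,j\ge0}P_iQ_j\,T^{f\oplus g}_{a+a'+k-i,\;b+b'+k-j}=T^f_{a,b}\boxtimes T^g_{a',b'}.$$
Lemma 2.1 now gives the operator $R$. Degrees in $\ell$ add under $\boxtimes$, so the second inequality in (1.1) follows. The first is immediate from (2.4). This proves A(2).

For A(3), let $(a,b)\in\mathcal S_f$ and $(a',b')\in\mathcal S_g$. The coefficient of $u^{a+a'+k}$ in $P\mathcal E_{f\oplus g}$ is
$$\Big(\sum_\beta T^f_{a,\beta}\bar u^\beta\Big)\boxtimes\Big(\sum_{\beta'}T^g_{a',\beta'}\bar u^{\beta'}\Big).$$
Its lowest term is nonzero and has exponent in $b+b'-\mathbb Z_{\ge0}$. So $T^{f\oplus g}_{a+a'+k-i,\,b+b'-j}\ne0$ for some integers $i,j\ge0$. Apply Lemma 2.1. ∎

**Remark.** Apply A(2) at every pair of critical points of given representatives, increasing the shift to $\nu-1$ by Lemma 2.1. Glue the operators by a partition of unity, and put $\omega={}^tR(\varphi\otimes\psi)$. Then $\omega$ is supported in $\operatorname{supp}\varphi\times\operatorname{supp}\psi$, and
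$$T^{f\oplus g}_{a+a'+\nu-1,\;b+b'+\nu-1}(\omega)=T^f_{a,b}(\varphi)\,T^g_{a',b'}(\psi).$$
This is Barlet's statement for given test forms, with a shift that depends neither on the functions nor on the compact sets.

### 3.4. Proof of A(4)

We have
$$T^{\lambda g}_{a',b'}(\ell)=\lambda^{-a'}\bar\lambda^{-b'}\,T^g_{a',b'}(\ell-\log|\lambda|^2).\tag{3.2}$$
Fix $(a,b)$ with $j=(j_f*j_g)(a,b)\ge0$. The coefficient of $\ell^j$ in $T^{f\oplus\lambda g}_{a,b}$ is a nonempty finite sum of distinct characters $\lambda^{-a'}\bar\lambda^{-b'}$, multiplied by fixed nonzero germs. It therefore vanishes only on a proper real-analytic subset of $\mathbb C^*$.

The function $j_f*j_g$ takes finitely many values. By Dickson's lemma, each set $\{j_f*j_g\ge j\}$ with $j\ge0$ has finitely many minimal elements for the order defined by $\mathbb Z_{\ge0}^2$. By Lemma 2.1 and the first inequality in (1.1), equality $j_{f\oplus\lambda g}=j_f*j_g$ at these finitely many points implies equality everywhere. ∎

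## 4. A perturbation lemma

Both families of examples rest on the following lemma.

**Lemma 4.1.** Let $f_0=x^{v_1}+\dots+x^{v_n}$, where $v_1,\dots,v_n\in\mathbb Z_{\ge0}^n$ are linearly independent. Put $\Lambda(x)=\max_j|x^{v_j}|$. Let $h$ be a polynomial each of whose monomials is $O(\Lambda^{1+\varepsilon})$ near $0$, with $\varepsilon>0$. Then
$$T^{f_0+h}_{a,b}=\sum_{k,l\ge0}\frac{(-h)^k\,\bar h^{\,l}}{k!\,l!}\;T^{f_0}_{a+k,\,b+l},$$
and the terms with $\varepsilon(k+l)>a+b$ vanish.

*Proof.* Put $f_\tau=f_0+\tau h$ for $0\le\tau\le1$. We claim that, for $\varphi$ supported in a fixed small neighbourhood of $0$,
$$\int e^{\bar f_\tau/\bar u-f_\tau/u}\,h^k\bar h^{\,l}\varphi\,dV=O(|u|^\rho),\qquad\rho=(1+\varepsilon)(k+l),\tag{4.1}$$
uniformly in $\tau$.

Take a smooth dyadic partition of unity in each variable. On the piece $r_i/2\le|x_i|\le2r_i$, put $x_i=r_iy_i$ and $\Lambda_r=\Lambda(r_1,\dots,r_n)$. All $y$-derivatives of $f_\tau/\Lambda_r$ are bounded uniformly in $r$ and $\tau$.

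The matrix $(v_j)$ is invertible, so $\max_i|x_i\partial_if_0|\ge c\Lambda_r$ with $c>0$. The derivatives of $h$ in $y$ are $O(\Lambda_r^{1+\varepsilon})$. If the neighbourhood is small, the $y$-gradient of $f_\tau/\Lambda_r$ is therefore uniformly bounded below.

The amplitude and its $y$-derivatives are $O(\Lambda_r^\rho)$. Integrating by parts $N\ge\rho$ times, the contribution of the piece is
$$O\Big(\prod_ir_i^2\cdot\Lambda_r^\rho\,\min(1,|u|/\Lambda_r)^N\Big)=O\Big(\prod_ir_i^2\cdot|u|^\rho\Big).$$
Summing over the bounded dyadic radii proves (4.1).

Now apply Taylor's formula in $\tau$ to the oscillatory integral of $f_\tau$. The $K$-th derivative inserts the factor $(\bar h/\bar u-h/u)^K$. By (4.1), the term indexed by $(k,l)$ is $O(|u|^{\varepsilon(k+l)})$, and the remainder of order $K$ is $O(|u|^{\varepsilon K})$. The lemma follows by uniqueness of asymptotic expansions. ∎

## 5. Proof of Theorem B

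### 5.1. Cancellation for plane curves

Let $A,B$ be integers with $6\le A<B<5A/4$. Put
$$\varepsilon=\frac2A-\frac2B,\qquad a_i=\frac1A+\frac1B+i\varepsilon\quad(i=0,1,2).$$
Then $2\varepsilon<1/B$ and $a_0+a_2=2a_1<1$. For real $\lambda$ let
$$f=x^A+y^B+h,\qquad h=x^2y^{B-2}+\lambda x^4y^{B-4}.$$
This germ is semi-quasi-homogeneous, so its critical point is isolated.

**Proposition 5.1.** All exponents of $\mathcal E_f$ lie in $\frac1{AB}\mathbb Z$, and $a_1\in\mathcal P_f$. For a suitable $\lambda$, we have $2a_1\notin\mathcal P_{f\oplus f}$.

*Proof.* By Lemma 4.1 and (2.4), one computes $\mathcal E_f(\varphi)$ by expanding $\varphi\,e^{-h/u}e^{\bar h/\bar u}$ in monomials and applying (2.5) in each variable. This proves the assertion on denominators.

Give $x,y,u$ the weights $1/A,1/B,1$. The first exponent produced by a monomial is $a_0$ plus the weight of its holomorphic part. The second exponent is obtained in the same way from its antiholomorphic part. In particular, all exponents are at least $a_0$.

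We compute the terms with $a,b\le a_2$. They have $a=b$, because $a_2<1$. Both $x$ and $y$ have weight greater than $2\varepsilon$, so only the Taylor coefficient $\varphi(0)$ contributes. The part of $e^{-h/u}$ of weight at most $2\varepsilon$ is
$$1-\frac{x^2y^{B-2}}u+\Big(\frac{x^4y^{2B-4}}{2u^2}-\lambda\frac{x^4y^{B-4}}u\Big).$$

By the functional equation of $\Gamma$, in (2.5) we may replace $y^{2B-4}$ by $\frac{B-3}B\,u\,y^{B-4}$, and $\bar y^{2B-4}$ by $-\frac{B-3}B\,\bar u\,\bar y^{B-4}$. Put $\mu=\lambda-\frac{B-3}{2B}$. The two exponential factors become
$$1-\frac{x^2y^{B-2}}u-\mu\frac{x^4y^{B-4}}u,\qquad 1+\frac{\bar x^2\bar y^{B-2}}{\bar u}+\mu\frac{\bar x^4\bar y^{B-4}}{\bar u}.$$

Let $\gamma(z)=\Gamma(z)/\Gamma(1-z)$, which is positive on $(0,1)$. Put
$$\gamma_0=\gamma(\tfrac1A)\gamma(\tfrac1B),\qquad\gamma_1=\gamma(\tfrac3A)\gamma(1-\tfrac1B),\qquad\gamma_2=\gamma(\tfrac5A)\gamma(1-\tfrac3B).$$
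With $C=\pi^2/(AB)$ and $\delta$ the Dirac mass, the only terms with $a,b\le a_2$ are
$$T_{a_0,a_0}=C\gamma_0\,\delta,\qquad T_{a_1,a_1}=-C\gamma_1\,\delta,\qquad T_{a_2,a_2}=-C\mu^2\gamma_2\,\delta.$$
Thus $a_1\in\mathcal P_f$. Since $2a_1-a_0=a_2$, (2.4) gives
$$T^{f\oplus f}_{2a_1,2a_1}=C^2\big(\gamma_1^2-2\mu^2\gamma_0\gamma_2\big)\,\delta.$$
This vanishes for
$$\lambda=\frac{B-3}{2B}+\frac{\gamma_1}{\sqrt{2\gamma_0\gamma_2}}.\qquad∎$$

The choice $(A,B)=(6,7)$ gives $a_1=5/14$, the example in the introduction.

### 5.2. Large shifts

Take $A_1=9$. Inductively choose a positive $A_p\equiv-1$ modulo $2\prod_{q<p}A_q(A_q+2)$. Put $B_p=A_p+2$. Each pair $(A_p,B_p)$ satisfies the conditions of §5.1, and the products $A_pB_p$ are pairwise coprime.

Let $f_p$ be the corresponding polynomial from Proposition 5.1. Write $c_p\in(0,\frac12)$ for its exponent $a_1$. Put
$$F=f_1\oplus\dots\oplus f_r,\qquad a=c_1+\dots+c_r.$$

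Suppose $a=\sum\alpha_p$ with positive $\alpha_p\in\frac1{A_pB_p}\mathbb Z$. Coprimality gives $\alpha_p\equiv c_p$ modulo $\mathbb Z$. Hence $\alpha_p\ge c_p$ for every $p$, and equality must hold. Therefore
$$T^F_{a,a}=\boxtimes_p\,T^{f_p}_{c_p,c_p}\ne0.$$

The same argument applies to $F\oplus F=\bigoplus_p(f_p\oplus f_p)$, since $2c_p<1$. It gives
$$T^{F\oplus F}_{2a+i,\,2a+j}=\sum\ \boxtimes_p\,T^{f_p\oplus f_p}_{2c_p+i_p,\;2c_p+j_p},$$
where the sum runs over nonnegative integers with $\sum i_p=i$ and $\sum j_p=j$. If $i+j<r$, every summand has a factor with $i_p=j_p=0$, and that factor is zero.

By A(3), it follows that $k_F\ge r$. Conversely, the Leibniz rule for $\theta^i(e^{-f/u}e^{-g/u})$ gives $k_{f\oplus g}\le k_f+k_g$, and A(1) gives $k_{f_p}\le1$. Hence $k_F=r$. ∎

## 6. The upper bounds in Theorem C and Corollary D

We need two further known facts.

**(V4)** ([DLY, Theorem 1.5], applied to all small neighbourhoods of $0$ and combined with Lemma 2.1.) If $F_0M_a\ne0$, then $a\in\mathcal P_f$.

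To compare conventions, write $a=\alpha+k$ with $\alpha\in[0,1)$ and $k\in\mathbb Z$. Then $u^{-k}$ identifies $F_0M_a$ with the module denoted $F_{k+1}\operatorname{gr}_V^\alpha\iota_+\mathcal O$ in [DLY].

**(V5)** ([SS]; recalled in [DLY, §4].) For $0<a<1$, represent elements of $M_a$ by sections of $\mathcal O[f^{-1},s]f^s$. Up to sign conventions, $(M_a,F,\theta-a)$ is a Hodge–Lefschetz module, polarised by
$$S([w],[w'])=\operatorname*{Res}_{s=-a}\,w\,\overline{w'},$$
where conjugation fixes $s$.

For $N>a$, the module $\mathcal B/V^N$ is the direct sum of the generalised eigenspaces of $\theta$. The one with eigenvalue $a$ is identified with $M_a$. Let $e_a\in M_a$ be the component of $E$.

**Lemma 6.1.** If $T^f_{a,b}\ne0$ for some $b$, or if $\tilde b_f(-a)=0$, then $e_a\ne0$. Conversely, if $e_a\ne0$ and $a<1$, then $\tilde b_f(-a)=0$.

*Proof.* Send $wE\in\mathcal B$ to the coefficient of $u^a$ in $w\mathcal E_f$. By (3.1), this map kills $V^N$ for large $N$. It commutes with $\theta$, and $\theta-a$ is nilpotent on its image. So the image of $E$, which is $\sum_bT^f_{a,b}\bar u^b$, is also the image of $e_a$. This proves the first case.

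By (3.1), $V^N\subset u\widetilde{\mathcal L}$ for large $N$. If $e_a=0$, the class of $E$ in $\mathcal B/u\widetilde{\mathcal L}$ has no component with eigenvalue $a$. Then $\tilde b_f(-a)\ne0$ by (V1).

Finally, $\tilde b_f(-\theta)E\in u\widetilde{\mathcal L}\subset V^{>1}$. For $a<1$ this gives $\tilde b_f(-\theta)e_a=0$, which proves the converse. ∎

**Proposition 6.2.** Put $q=\max(n-2,0)$. If $e_a\ne0$, then $a+q\in\mathcal P_f$.

*Proof.* Multiplication by $u^q$ identifies $F_qM_a$ with $F_0M_{a+q}$. If this is nonzero, (V4) gives the result. So assume $F_qM_a=0$. We show that then $a$ itself lies in $\mathcal P_f$, which suffices by Lemma 2.1.

The module $G=\operatorname{gr}^FM_a$ is nonzero and vanishes in degrees at most $q$. Since $a\ge\tilde\alpha_f>0$, (V3) gives
$$q+1\le n-\tilde\alpha_f-a<n.$$
Hence $n\ge2$, $q=n-2$ and $0<a<1$. Moreover, $G$ is generated in degree $n-1$.

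*The support of $M_a$ is the origin.* Let $K$ be the kernel of the surjection $G_{n-1}\otimes_{\mathbb C}\mathbb C[\xi]\to G$. It lies in degrees at least $n$. On the other hand,
$$K/(\xi)K\cong\operatorname{Tor}_1^{\mathbb C[\xi]}(G,\mathbb C)$$
lies in degrees at most $n-1$, by (V3). Thus $K=0$. The characteristic variety of $M_a$ is therefore $\operatorname{Supp}(G_{n-1})\times\mathbb C^n$. Holonomicity forces $\operatorname{Supp}(G_{n-1})=\{0\}$.

*The pairing is definite.* By (V5) and Kashiwara's equivalence for Hodge modules, $M_a=\mathbb C[\partial]\otimes H$. Here $H$ is a finite-dimensional Hodge–Lefschetz structure with a polarisation $S_H$, and
$$S(\partial^\mu v,\partial^{\mu'}v')=S_H(v,v')\,\partial^\mu\bar\partial^{\mu'}\delta.$$
With the induced indexing, $\operatorname{gr}^FH=G/(\xi)G$ is concentrated in degree $n-1$. The nilpotent operator is a strict morphism $H\to H(-1)$, so
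$$(\theta-a)H=(\theta-a)H\cap F_{n-1}H=(\theta-a)F_{n-2}H=0.$$
Thus $H$ is pure and has a single Hodge type. Its polarisation $S_H$ is therefore definite.

Write $e_a=\sum_\mu\partial^\mu v_\mu$. Some $v_\mu$ is nonzero, and then $\partial^\mu\bar\partial^\mu\delta$ has a nonzero coefficient in $S(e_a,e_a)$. The class $e_a$ is represented by $p(\theta)E$, that is, by $p(-s)f^s$, for a real polynomial $p$. Hence
$$\operatorname*{Res}_{s=-a}\,p(-s)^2|f|^{2s}=S(e_a,e_a)\ne0,$$
and $a\in\mathcal P_f$. ∎

**The inclusion in Theorem C.** Assume $n\le m$, and let $c\in\mathcal P_{f\oplus g}$. By (2.4), there is $(a,b)\in\mathcal S_f$ with $(c-a,c-b)\in\mathcal S_g$. By (2.3) we may assume $a\le b$. Lemma 2.1 then gives $c-a\in\mathcal P_g$. Lemma 6.1 and Proposition 6.2 give $a+q\in\mathcal P_f$. So $c+q\in\mathcal P_f+\mathcal P_g$. ∎

**The first assertion of Corollary D.** For roots of $\tilde b_f$, apply Lemma 6.1 and Proposition 6.2. For the root $-1$, recall that every negative integer is a pole of $|f|^{2s}$. This is seen at a general point of $f^{-1}(0)$, where $f$ is a power of a coordinate. ∎

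## 7. Sharpness in Theorem C and Corollary D

We construct a germ with an off-diagonal term far below the first diagonal term of the same class modulo $\mathbb Z$. The guiding idea, to use a class in the image of the nilpotent part of the monodromy, comes from Saito's three-variable example [S2]. The proof is a direct computation.

**Lemma 7.1.** Let $d\ge3$ and $D>3d$ be primes, and put $\phi=x^D+(xy)^d$.

1. All exponents of $\mathcal E_\phi$ lie in $\frac1{dD}\mathbb Z$.
2. Let $M$ be a positive integer. If $\alpha\in\frac1d\mathbb Z$ and $\alpha+\beta<M/d$, then $|x|^{2M}T^\phi_{\alpha,\beta}=0$.
3. We have $x^D|xy|^{2d-4}\,T^\phi_{2-1/d,\;1-1/d}\ne0$.

*Proof.* (1) The critical locus is $\{x=0\}$. At its points other than the origin, $\phi$ is the $d$-th power of a coordinate. So for $\alpha\notin\frac1d\mathbb Z$, the coefficients of $T^\phi_{\alpha,\beta}$ are combinations of derivatives of $\delta$.

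The field $\xi=\frac1Dx\partial_x+(\frac1d-\frac1D)y\partial_y$ satisfies $\xi\phi=\phi$. By (2.2), $(\xi+\alpha+\partial_\ell)T^\phi_{\alpha,\beta}=0$. If $T^\phi_{\alpha,\beta}\ne0$, its leading coefficient is thus an eigenvector of $\xi$ with eigenvalue $-\alpha$. All eigenvalues of $\xi$ on derivatives of $\delta$ lie in $\frac1{dD}\mathbb Z$.

(2) Let $\psi$ be a test function. For $x\ne0$ put $v=u/x^d$. By (2.5),
$$\int e^{\bar y^d/\bar v-y^d/v}\psi(x,y)\,dV(y)=\sum_{\substack{p,q\ge1,\ p\equiv q\ (d)\\ p+q<M}}\psi_{p,q}(x)\,v^{p/d}\bar v^{q/d}+O(|v|^{M/d}),\tag{7.1}$$
with $\psi_{p,q}$ smooth and compactly supported.

The error estimate is uniform in $x$ and in all $v\ne0$. For $|v|\le1$ this follows from the uniform boundedness principle, since the functions $\psi(x,\cdot)$ form a bounded family of test functions. For $|v|\ge1$, the integral and each term of the sum are separately $O(|v|^{M/d})$.

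Multiply (7.1) by $|x|^{2M}e^{\bar x^D/\bar u-x^D/u}$ and integrate in $x$. The error contributes $O(|u|^{M/d})$. The term indexed by $(p,q)$ is $u^{p/d}\bar u^{q/d}$ times the oscillatory integral of $x^D$ against the smooth function $x^{M-p}\bar x^{M-q}\psi_{p,q}$. By (2.5), the exponents of that integral lie in $\frac1D\mathbb Z\setminus\mathbb Z$. So no exponent in $\frac1d\mathbb Z$ occurs in total order below $M/d$.

(3) Test against $x^D|xy|^{2d-4}\chi(x)\chi(y)$, where $\chi$ is a radial cutoff with arbitrarily small support. Apply (7.1) to $|y|^{2d-4}\chi(y)$ with $M=D$. The only term is $\frac\pi d\gamma(1-\frac1d)|v|^{2-2/d}$. The whole integral is therefore
$$\frac\pi d\,\gamma(1-\tfrac1d)\,|u|^{2-2/d}\int e^{\bar x^D/\bar u-x^D/u}\,\frac{x^D}{|x|^2}\,\chi(x)\,dV+O(|u|^{D/d}).$$
Substitute $t=x^D$ and use (2.1) with $(a,b)=(1,0)$. The remaining integral equals $\frac\pi Du+O(|u|^\infty)$. Since $D/d>3$, the coefficient of $u^{2-1/d}\bar u^{1-1/d}$ is nonzero. ∎

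**Proposition 7.2.** For each $n\ge3$ there are a polynomial $f$ in $n$ variables and $a\in(0,1)$ such that
$$T^f_{a,\;a+n-2}\ne0,\qquad T^f_{a+n-3,\;a+n-3}=0.$$
The denominators of all exponents of $\mathcal E_f$ can be made coprime to any given positive integer.

*Proof.* Put $r=n-1$. Use the coordinates $x,y,z_2,\dots,z_r$, and write $z_0=x$ and $z_1=xy$. Choose distinct large primes $d_0,\dots,d_r$, and put $\mu_i=\lfloor(d_i-2)/r\rfloor$. We can arrange that
$$\sum_{i=0}^r\frac{\mu_i}{d_i}\ge1+\frac1{2r},\qquad\eta:=\sum_{i=1}^r\frac1{d_i}<1,\qquad\mu_0\ge(4r^2+2r)\,d_1.$$
Indeed, the first sum tends to $1+1/r$ as the primes grow, and $d_0$ can be chosen last. Put
$$f_0=\sum_{i=0}^rz_i^{d_i},\qquad h=\prod_{i=0}^rz_i^{\mu_i},\qquad f=f_0+\lambda h,$$
$$a=1-\eta,\qquad\sigma=a+n-2=\sum_{i=1}^r\Big(1-\frac1{d_i}\Big).$$

Lemma 4.1 applies with $\varepsilon=1/(2r)$ and gives
$$T^f_{b,b'}=\sum_{k+l\le2r(b+b')}\frac{(-\lambda h)^k(\bar\lambda\bar h)^l}{k!\,l!}\;T^{f_0}_{b+k,\;b'+l}.\tag{7.2}$$
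Here $f_0=\phi\oplus z_2^{d_2}\oplus\dots\oplus z_r^{d_r}$, where $\phi$ is as in Lemma 7.1 with $(D,d)=(d_0,d_1)$. So all exponents of $\mathcal E_f$ have denominator dividing $d_0\cdots d_r$. This proves the last assertion.

*Vanishing.* Take $b=b'=\sigma-1$ in (7.2), and expand $T^{f_0}_{b+k,\,b+l}$ by (2.4). Each nonzero summand has the form
$$T^\phi_{\alpha_1,\beta_1}\boxtimes T^{z_2^{d_2}}_{\alpha_2,\beta_2}\boxtimes\dots\boxtimes T^{z_r^{d_r}}_{\alpha_r,\beta_r}.$$
Coprimality gives $\alpha_i\equiv\beta_i\equiv-1/d_i$ modulo $\mathbb Z$. Positivity then gives $\alpha_i,\beta_i\ge1-1/d_i$. Thus $b+k\ge\sigma$ and $b+l\ge\sigma$, so $k,l\ge1$. Consequently $|x|^{2\mu_0}$ divides $h^k\bar h^{\,l}$. Moreover,
$$\alpha_1+\beta_1\le2b+k+l<2r+4r^2\le\mu_0/d_1.$$
By Lemma 7.1(2), every term of (7.2) vanishes. Hence $T^f_{\sigma-1,\sigma-1}=0$ for all $\lambda$.

*Nonvanishing.* By (7.2), $T^f_{a,\sigma}$ is a polynomial in $\lambda,\bar\lambda$. Since $a+r=\sigma+1$, its coefficient of $\lambda^r\bar\lambda^0$ is
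$$\frac{(-h)^r}{r!}\,T^{f_0}_{\sigma+1,\,\sigma}.$$
The monomial $h^r$ divides $W=x^{d_0}\prod_{i=1}^r|z_i|^{2d_i-4}$. Test $T^{f_0}_{\sigma+1,\sigma}$ against $W$ times a product of small radial cutoffs. For $i\ge2$, (2.5) shows that the variable $z_i$ contributes exactly one term, a nonzero multiple of $|u|^{2-2/d_i}$. The remaining factor is the nonzero number computed in Lemma 7.1(3). So the polynomial is nonzero, and $T^f_{a,\sigma}\ne0$ for a suitable $\lambda$. ∎

**Sharpness in Corollary D.** Take $f$ and $a$ from Proposition 7.2. By Lemma 6.1, $s_0=-a$ is a root of $b_f$. By Lemma 2.1, none of $a,a+1,\dots,a+n-3$ belongs to $\mathcal P_f$. These numbers are not integers, so their negatives are not poles of $|f|^{2s}$. ∎

**Sharpness in Theorem C.** There is nothing to prove if $\nu\le2$. After adding unused variables, it suffices to treat $n=m\ge3$. Put $q=n-2$. Choose two pairs $(f,a)$ and $(g,a')$ as in Proposition 7.2, with coprime denominators. Put $c=a+a'+q$.

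For $|\zeta|=1$, coprimality and (2.4) give
$$T^{f\oplus\zeta g}_{c,c}=\sum_{0\le i,j\le q}T^f_{a+i,\;a+j}\boxtimes T^{\zeta g}_{a'+q-i,\;a'+q-j}.$$
By Proposition 7.2 and Lemma 2.1, the first factor vanishes unless $\max(i,j)=q$, and the second vanishes unless $\min(i,j)=0$. Using (3.2), we get
$$T^{f\oplus\zeta g}_{c,c}=\zeta^{-q}\,T^f_{a,a+q}\boxtimes T^g_{a'+q,a'}+\zeta^{q}\,T^f_{a+q,a}\boxtimes T^g_{a',a'+q}.$$
Both products are nonzero, by Proposition 7.2 and (2.3). So $c\in\mathcal P_{f\oplus\zeta g}$ for all but finitely many $\zeta$.

On the other hand, suppose $c+p=\alpha+\alpha'$ with $p\in\mathbb Z$, $\alpha\in\mathcal P_f$ and $\alpha'\in\mathcal P_{\zeta g}=\mathcal P_g$. Coprimality gives $\alpha\equiv a$ and $\alpha'\equiv a'$ modulo $\mathbb Z$. Hence $\alpha\ge a+q$ and $\alpha'\ge a'+q$. Therefore $p\ge q=n-2$. ∎
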